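\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1. }}

\begin{document}
\title{\large A short proof for the Ramsey number of 3-uniform loose paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maherani, Omidi, Raeisi and Shahsiah proved that
$$R(\cP^3_n,\cP^3_m)=2n+\Big\lfloor\frac{m+1}{2}\Big\rfloor$$
when $n\geq\lfloor\frac{5m}{4}\rfloor$, and Omidi and Shahsiah extended this to $n\geq m$. We give a short self-contained proof for all $n\geq m\geq 1$. It uses no cycles, no small Ramsey numbers and no parity cases. A variant of the argument determines $R(\cP^k_n,\cP^k_m)$ for every $k\geq 3$.

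\medskip\noindent Keywords: Ramsey number, Uniform hypergraph, Loose path.

\noindent AMS Subject Classification: 05C55, 05C65, 05D10.
\end{abstract}

\section{\normalsize Introduction}

In a \textit{$k$-uniform hypergraph} every edge is a set of $k$ vertices. The complete one on $N$ vertices is denoted by $\cK^k_N$. The \textit{Ramsey number} $R(\mathcal{H},\mathcal{G})$ is the least $N$ for which every red-blue coloring of the edges of $\cK^k_N$ contains a red $\mathcal{H}$ or a blue $\mathcal{G}$. The \textit{loose path} $\cP^k_n$, $n\geq1$, has vertices $v_0,\ldots,v_{n(k-1)}$ and edges
$$e_i=\{v_{(i-1)(k-1)},\ldots,v_{i(k-1)}\},\qquad 1\leq i\leq n.$$
We write it as $e_1\cdots e_n$ and call it a \textit{path of length $n$}. Identifying its first and last vertices gives a \textit{loose cycle}.

For graphs, the Ramsey number of two paths was found by Gerencs\'er and Gy\'arf\'as \cite{GG}. The diagonal Ramsey number of loose cycles was determined asymptotically by Haxell et al.\ \cite{H} for $k=3$, and by Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for all $k$. Gy\'arf\'as and Raeisi \cite{GR} obtained exact values for lengths three and four. They also observed that
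\begin{equation}\label{lower}
R(\cP^k_n,\cP^k_m)\geq (k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor=(k-1)n+\Big\lceil\frac m2\Big\rceil .
\end{equation}
Indeed, take $(k-1)n$ vertices together with a set $B$ of $\lceil m/2\rceil-1$ further vertices, and let an edge be blue exactly when it meets $B$. There are too few vertices outside $B$ for a red $\cP^k_n$. A vertex lies in at most two edges of a path, so a blue path has at most $2|B|<m$ edges.

For $k=3$, Maherani, Omidi, Raeisi and Shahsiah \cite{MORS} proved equality in (\ref{lower}) when $n\geq\lfloor 5m/4\rfloor$. Omidi and Shahsiah \cite{OS1} reached all $n\geq m\geq 3$ and also settled the problem for cycles. They later gave a shorter proof \cite[Section 2]{OS2}, the simplest we know of. It finds a blue two-edge configuration along each pair of consecutive red edges, and chains these while avoiding an exceptional vertex for each. The chain is closed into a cycle by cases on the parity of $m$ and on the leftover vertices. An induction starting from the exact values in \cite{GR} then gives the result for cycles, and another lemma of \cite{GR} transfers it to paths.

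In this paper we prove equality in (\ref{lower}) for $k=3$ and all $n\geq m\geq1$, which includes the theorem of \cite{MORS}. As in \cite{MORS,OS1,OS2}, we grow a blue path along a red path that cannot be lengthened. From \cite{OS2} we also take the device of leaving one red vertex unused for the next step, which is condition (i) below. The main new point is that the red path is allowed to change: we may exchange one of its vertices for the end of the blue path. The colors of two edges then decide each step, and there are no exceptional vertices. Starting from a longest path of either color removes the induction on $m+n$ and its base cases.

The proof is in Sections 2 and 3, and it relies on no earlier result. Section 4 is a supplement showing that the method gives equality in (\ref{lower}) for every $k\geq3$. This is the statement on two paths in a conjecture of Omidi and Shahsiah \cite{OS2}. Special cases follow from the results on cycles in \cite{OS2,OS3,OS4,S}, but to our knowledge the general case was open. We prove nothing about cycles.

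\section{\normalsize Preliminaries}

In this section and the next, $k=3$ and the edges of a complete hypergraph are colored red and blue. An \textit{end vertex} of a path is a vertex that lies in its last edge and in no other edge. A path can be prolonged by any edge that meets it in one end vertex and nowhere else. For a path $\cP=e_1\cdots e_r$ with $e_i=\{v_{2i-2},v_{2i-1},v_{2i}\}$, put
$$T_i=\{v_{2i-1},v_{2i}\},\qquad 1\leq i\leq r.$$
Both vertices of $T_i$ are end vertices of $e_1\cdots e_i$. The first lemma says that one edge of a longest red path cannot be replaced by two.

\begin{lemma}\label{replace}
Let $\cP=e_1\cdots e_r$ be a longest red path, $1\leq j<r$ and $s\in T_j$. Put $a=v_{2j+1}$, $b=v_{2j+2}$ and $c=v_{2j+3}$; if $j+1=r$, let $c$ be any vertex outside $\cP$. Let $t\in\{b,c\}$, and let $u_1,u_2,u_3\neq t$ be distinct vertices, each equal to $a$ or outside $\cP$. Then $\{s,u_1,u_2\}$ or $\{u_2,u_3,t\}$ is blue.
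\end{lemma}

\pf Otherwise $e_1\cdots e_j\{s,u_1,u_2\}\{u_2,u_3,t\}e_{j+2}\cdots e_r$ is a red path of length $r+1$. \eop

Let $\cP=e_1\cdots e_r$ be a longest red path and $\cQ$ a blue path of length $j\leq r$. We call the pair $(\cP,\cQ)$ \textit{good} if
\begin{enumerate}
\item[(i)] $\cQ$ misses some vertex $s\in T_j$ and all vertices of $T_{j+1},\ldots,T_r$;
\item[(ii)] some end vertex $x$ of $\cQ$ lies outside $\cP$;
\item[(iii)] at most $\lceil j/2\rceil$ vertices of $\cQ$ lie outside $\cP$.
\end{enumerate}
Thus $\cQ$ keeps pace with $\cP$ and spends one outside vertex for every two edges.

\begin{lemma}\label{start}
If a longest red path $\cP$ misses two vertices $x$ and $y$, then there is a good pair.
\end{lemma}

\pf The edges $\{x,v_1,v_0\}$ and $\{v_0,y,v_2\}$ are not both red, since they could then replace $e_1$. A blue one, viewed as a path of length one, forms a good pair with $\cP$. \eop

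\section{\normalsize Main Results}

The theorem will follow directly from the next lemma.

\begin{lemma}\label{key}
Let $m\geq1$. Suppose that a longest red path has length $r\geq m-1$ and misses at least $\lceil m/2\rceil+1$ vertices. Then there is a blue $\cP^3_m$.
\end{lemma}

\pf Suppose not, so that every blue path has length at most $m-1\leq r$. By Lemma \ref{start} there is a good pair. Choose a good pair $(\cP,\cQ)$ in which the length $j$ of $\cQ$ is as large as possible, and let $s$ and $x$ be as in (i) and (ii).

All longest red paths miss the same number of vertices, and $j\leq m-1$. So by (iii) some vertex $y$ lies in neither $\cP$ nor $\cQ$. By (i), some $t\in T_r$ is not in $\cQ$. The edge $\{t,x,y\}$ prolongs $\cP$, so it is blue. It also prolongs $\cQ$, and hence $j\leq m-2$. Therefore $j<r$, and (iii) gives a second vertex $z$ in neither path.

Take $a,b,c$ as in Lemma \ref{replace}, with $c=z$ if $j+1=r$. None of $s,a,b,c,y,z$ lies in $\cQ$. In each of the following cases we find a good pair with a longer blue path, which is a contradiction.

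\case{1} $\{x,s,b\}$ is blue.

\smallskip
By Lemma \ref{replace}, one of $\{s,y,a\}$ and $\{a,z,b\}$ is blue; call it $g$. The blue path $\cQ'=\cQ\{x,s,b\}g$ has length $j+2$ and misses $T_{j+2},\ldots,T_r$. It has exactly one new vertex outside $\cP$, namely $y$ or $z$, and this is an end vertex. So $(\cP,\cQ')$ is good.

\medskip
In the other two cases $\{x,s,b\}$ is red. Putting it in place of $e_{j+1}$ gives another longest red path $\cP'$, which contains $x$ and not $a$. In $\cP'$ the set $T_{j+1}$ becomes $\{x,b\}$, and the other sets $T_i$ are unchanged.

\case{2} $\{x,s,b\}$ is red and $\{x,s,a\}$ is blue.

\smallskip
The blue path $\cQ'=\cQ\{x,s,a\}$ has length $j+1$, misses $b$ and $T_{j+2},\ldots,T_r$, and has the end vertex $a$ outside $\cP'$. Its vertices outside $\cP'$ are those of $\cQ$ outside $\cP$, with $x$ replaced by $a$. So $(\cP',\cQ')$ is good.

\case{3} $\{x,s,b\}$ and $\{x,s,a\}$ are both red.

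\smallskip
Apply Lemma \ref{replace} to $\cP$, first with the edges $\{s,a,x\},\{x,y,b\}$ and then with $\{s,x,a\},\{a,y,c\}$. It shows that
$$\cQ'=\cQ\{x,b,y\}\{y,c,a\}$$
is a blue path. Its length $j+2$ is at most $r$, so $c=v_{2j+3}$. The path $\cQ'$ misses the other vertex of $T_{j+2}$ and all later sets $T_i$, and it has the end vertex $a$ outside $\cP'$. Its vertices outside $\cP'$ are those of $\cQ$ outside $\cP$, with $x$ replaced by $y$ and $a$. So $(\cP',\cQ')$ is good. \eop

\begin{theorem}\label{main}
For all $n\geq m\geq1$, and in particular for $n\geq\lfloor\frac{5m}{4}\rfloor$,
$$R(\cP^3_n,\cP^3_m)=2n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
\end{theorem}

\pf The lower bound is (\ref{lower}). Color the edges of $\cK^3_{2n+\lceil m/2\rceil}$ red and blue, and let $\cP$ be a longest monochromatic path, of length $r$. If $r\geq n$, we are done whatever its color, since $n\geq m$.

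Otherwise $\cP$ misses at least $\lceil m/2\rceil+1$ vertices. Apply Lemma \ref{key} with $\ell=\min\{m,r+1\}$ in place of $m$, interchanging the colors if $\cP$ is blue. We obtain a path of length $\ell$ in the other color. The choice of $\cP$ gives $\ell\leq r$, so $\ell=m\leq r$. Thus both colors contain $\cP^3_m$, and in particular blue does. \eop

\section{\normalsize Higher Uniformity}

This section is not needed for Theorem \ref{main}. Let $k\geq3$. For a path $e_1\cdots e_r$, let $T_i$ be $e_i$ without its first vertex, and define end vertices and good pairs as in Section 2. The one additional tool is a refinement of \cite[Remark 3]{GR}.

\begin{lemma}\label{switch}
Let $f$ be a red edge, $g$ a blue edge and $w\in f$. Then there are a red edge $f'$ containing $w$ and a blue edge $g'$ such that $|f'\cap g'|=k-1$, and both edges contain $f\cap g$ and lie in $f\cup g$.
\end{lemma}

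\pf Turn $f$ into $g$ by exchanging the vertices of $f\setminus g$ for those of $g\setminus f$ one at a time, leaving $w$ to the last if $w\notin g$. Let $g'$ be the first blue edge obtained and $f'$ the edge before it. \eop

\begin{lemma}\label{keyk}
Let $m\geq 1$. Suppose that a longest red path has length $r\geq m-1$ and misses at least $\lceil m/2\rceil+k-2$ vertices. Then there is a blue $\cP^k_m$.
\end{lemma}

\pf Suppose not, so that every blue path has length at most $m-1\leq r$. The first vertex of a longest red path $e_1\cdots e_r$ forms a blue edge with any $k-1$ vertices outside the path. Apply Lemma \ref{switch} to $e_1$, such a blue edge, and the last vertex of $e_1$. Putting $f'$ in place of $e_1$ and taking $g'$ as the blue path gives a good pair.

Now choose a good pair $(\cP,\cQ)$ in which the length $j$ of $\cQ$ is as large as possible, with $s$ and $x$ as in (i) and (ii). By (iii) there are $k-2$ vertices in neither path. Together with $x$ and a vertex of $T_r$ not in $\cQ$, they form an edge that prolongs both paths and is therefore blue. Hence $j\leq m-2<r$, and (iii) gives a set $U$ of $k-1$ vertices in neither path.

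Let $b$ be the last vertex of $e_{j+1}$, and put
$$A=T_{j+1}\setminus\{b\},\qquad X=\{s,x,b\}\cup A\cup U.$$
Fix $a\in A$ and $y\in U$. The set $X$ meets $\cQ$ only in $x$. Any red edge in $X$ through $s$ and $b$ can replace $e_{j+1}$. Since $\cP$ is longest,
\begin{itemize}
\item[$(*)$] $X$ contains no red path $f_1f_2$ with $s\in f_1\setminus f_2$ and $b\in f_2\setminus f_1$.
\end{itemize}

\case{1} $X$ contains a red edge through $s,x,b$ and a blue edge through $s,x$.

\smallskip
By Lemma \ref{switch} there are such edges $f'$ and $g'$ with $k-1$ common vertices. Let $\cP'$ be $\cP$ with $f'$ in place of $e_{j+1}$. The path $\cQ g'$ misses the vertex of $f'\setminus g'$. Its only new vertex outside $\cP'$ is the vertex of $g'\setminus f'$, which is an end vertex, while $x$ now lies in $\cP'$. So $(\cP',\cQ g')$ is good, a contradiction.

\case{2} Either $(\alpha)$ all edges in $X$ through $s,x,b$ are blue, or $(\beta)$ all edges in $X$ through $s,x$ are red.

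\smallskip
Put $f=\{s,x,b\}\cup(A\setminus\{a\})$. Under $(\alpha)$, let $g=f$ and $\cP'=\cP$. Under $(\beta)$, let $g=\{x,b\}\cup A$, and let $\cP'$ be $\cP$ with $f$ in place of $e_{j+1}$. Here $g$ is blue by $(*)$, because $\{s,x\}\cup(U\setminus\{y\})$ is red. In both situations $\cQ g$ is a blue path with end vertex $b$, and at most $\lceil j/2\rceil$ of its vertices lie outside $\cP'$.

We claim that every edge $h$ with $b\in h\subseteq\{b\}\cup T_{j+2}\cup U$ is red, where $T_{r+1}=\emptyset$. If such an $h$ is blue, then $\cQ gh$ is a blue path, so $j+2\leq r$. Apply Lemma \ref{switch} to $e_{j+2}$, $h$ and the last vertex of $e_{j+2}$. Both resulting edges $f'$ and $g'$ contain $b$. Put $f'$ in place of $e_{j+2}$ in $\cP'$. The path $\cQ gg'$ misses the vertex of $f'\setminus g'$. Compared with $\cQ g$, it has one more vertex outside the red path, namely the end vertex in $g'\setminus f'$. This is a good pair with a longer blue path, and the contradiction proves the claim.

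In particular $\{b\}\cup U$ is red. By $(*)$, the edges
$$\{s,x,y\}\cup(A\setminus\{a\})\qquad\mbox{and}\qquad\{s,y\}\cup A$$
are blue. The first of them rules out $(\beta)$, so $(\alpha)$ holds. Choose a set $M$ of $k-3$ vertices in $U\setminus\{y\}$. Then
$$\cQ'=\cQ\,\big(\{x,s,b\}\cup M\big)\big(\{s,y\}\cup A\big)$$
is a blue path, so $j+2\leq r$. Let $d$ be the last vertex of $e_{j+2}$. By the claim, $\{b,d\}\cup(U\setminus\{y\})$ is red; put it in place of $e_{j+2}$ in $\cP$. The path $\cQ'$ misses $d$, and its only new vertex outside the resulting red path is the end vertex $y$. This is again a good pair with a longer blue path, a contradiction. \eop

\begin{theorem}
For all $k\geq3$ and $n\geq m\geq1$,
$$R(\cP^k_n,\cP^k_m)=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
\end{theorem}

\pf On $(k-1)n+\lceil m/2\rceil$ vertices, a path of length less than $n$ misses at least $\lceil m/2\rceil+k-2$ vertices. So the proof of Theorem \ref{main} applies, with Lemma \ref{keyk} in place of Lemma \ref{key}. \eop

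\end{document}
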